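# Crossover polarons beyond the T-matrix approximation: exact bounds for a mobile impurity in a BCS Fermi superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an impurity of finite mass with a contact interaction to one spin component of a mean-field Fermi superfluid, keeping any number of broken Cooper pairs. For a superfluid at unitarity or on the BEC side, and for any negative or infinite impurity scattering length, we prove that at negative frequency the exact self-energy lies between the T-matrix self-energy and the same function at an explicitly shifted frequency. The attractive polaron at rest is then an isolated eigenstate, and its residue is at least 1/2. For equal masses with both interactions resonant, published T-matrix values confine its exact energy to $-0.50\,\varepsilon_F<\mathcal E\le-0.396\,\varepsilon_F$. We also show that the continuum starts no higher than $\mathcal E+2\Delta$, below the T-matrix threshold $2\Delta$. Finally, for any nonzero gap and any coupling, Chevy's ansatz with $N$ pairs converges to the exact energy with an error at most $C^N(N!)^{-3/2}$. All results hold in infinite volume, for impurities at least as heavy as the fermions.

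## I. Introduction

Much of the theory of Fermi polarons rests on Chevy's ansatz, or equivalently the non-self-consistent T-matrix approximation, which dresses the impurity with one particle-hole pair [1,2]. In an ideal Fermi gas, its accuracy is supported by two-pair calculations [3] and diagrammatic Monte Carlo [4]. The approximation has no small parameter at resonance, however. Lan and Lobo listed the estimation of the truncation error, and the form of the wave function at large pair number, as open problems [5].

Less is known when the bath is a Fermi superfluid at the crossover from a Bose-Einstein condensate (BEC) to a Bardeen-Cooper-Schrieffer (BCS) state. Nishida [6] and Yi and Cui [7] used variational states with few excitations, and Refs. [8,9] expanded to second order in the impurity coupling. Hu, Wang, Zhou and Liu [10] developed the T-matrix theory of this *crossover polaron* in a mean-field bath. They found that the gap $\Delta$ raises the resonant polaron energy from $-0.607\,\varepsilon_F$ to $-0.396\,\varepsilon_F$, and that the polaron is a $\delta$-function peak at energies below $2\Delta$. Wang, Liu and Hu later solved the model exactly for an infinitely heavy impurity [11]. Their method needs a quadratic Hamiltonian, which recoil destroys.

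The rigorous results that we know of concern the unpaired gas. In three dimensions, Moser and Seiringer proved stability [12] and a bound on the impurity energy that is uniform in the particle number [13]. These do not establish a quasiparticle or control the error of the T-matrix. In two dimensions, Chevy's energy is an upper bound [14] and is asymptotically exact at high density or weak coupling [15,16].

Here we treat the model of Ref. [10] to all orders at finite mass. We show that all states with two or more pairs can lower the self-energy by no more than a shift of its frequency argument would. This gives an error bar for the T-matrix at resonance and proves that the polaron exists. We then correct the pair-breaking threshold and answer the question of Ref. [5] for a paired bath. The derivations are analytic. Numerical input is limited to the standard mean-field values of $\mu$ and $\Delta$ and, for the equal-mass example, the T-matrix values of Ref. [10].

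## II. All-order many-body approach

We set $\hbar=2m=k_F=1$, so that $\varepsilon_F=1$, and write $\int_{\mathbf k}=\int d^3k/(2\pi)^3$. The mass ratio is $\lambda=m/m_I\le1$. As in the main calculations of Ref. [10], the impurity interacts only with spin-up atoms, with scattering length $a_\uparrow$. The scattering length within the bath is $a$. The letter $C$ denotes constants that may depend on the model parameters and the frequency, but not on the number of pairs.

### A. BCS Fermi superfluid

Let $\xi_k=k^2-\mu$, $E_k=\sqrt{\xi_k^2+\Delta^2}$ and $u_k^2=1-v_k^2=(1+\xi_k/E_k)/2$. Denote the up and down Bogoliubov quasiparticles by $\alpha$ and $\beta$, with total energies $H_\alpha$ and $H_\beta$. In the frame of the impurity [17], at total momentum $\mathbf P$,

$$H=H_0+g\,\psi^\dagger\psi,\qquad H_0=\lambda\hat{\mathbf q}^2+H_\alpha+H_\beta .\tag{1}$$

Here $\hat{\mathbf q}$ is $\mathbf P$ minus the quasiparticle momentum, and

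$$\psi=A+B^\dagger,\qquad A=\int_{\mathbf k}u_k\alpha_{\mathbf k},\qquad B=\int_{\mathbf k}v_k\beta_{\mathbf k}.$$

The coupling is renormalized as usual:

$$-\frac1g=-\frac{1}{4\pi(1+\lambda)a_\uparrow}+\int_{\mathbf k}\frac{1}{(1+\lambda)k^2}.$$

Fermi statistics gives $\|B\|^2=\{B,B^\dagger\}=n_\uparrow=1/(6\pi^2)$.

The bare impurity state $|0\rangle$ couples only to the sectors $\mathcal H_j$ with $j$ quasiparticles of each spin. All spectral statements below refer to this spin-balanced space. We also need the spaces $\mathcal K_j$, with $j$ up and $j+1$ down quasiparticles. Then $A^\dagger$ maps $\mathcal K_{j-1}$ to $\mathcal H_j$, and $B$ maps $\mathcal K_j$ to $\mathcal H_j$. We write $|v\rangle=B^\dagger|0\rangle\in\mathcal K_0$.

For $\omega<2\Delta$, let $R(\omega)=(H_0-\omega)^{-1}$ on the sectors $j\ge1$, and $R=0$ on $|0\rangle$. At a large finite cutoff $g$ is negative, so

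$$g\|\psi\Psi\|^2=\min_\chi\left[-g^{-1}\|\chi\|^2-2\,\mathrm{Re}\langle\chi|\psi\Psi\rangle\right].$$

Write $\Psi=\phi_0|0\rangle+w+R(\omega)\psi^\dagger\chi$, with $w\perp|0\rangle$ and $\chi=\sum_j\chi_j$, $\chi_j\in\mathcal K_j$. Completing the square in $w$ gives

$$Q_\omega\equiv\langle\Psi|H-\omega|\Psi\rangle=(\lambda P^2-\omega)|\phi_0|^2-2\,\mathrm{Re}\,\phi_0\langle\chi|v\rangle+\langle w|H_0-\omega|w\rangle+\langle\chi|\Phi(\omega)|\chi\rangle,\tag{2}$$

where

$$\Phi=T-B^\dagger RB-ARB-B^\dagger RA^\dagger,\qquad T=-g^{-1}-ARA^\dagger .\tag{3}$$

The operator $T$ preserves each $\mathcal K_j$, and we call its blocks $T_j$. Normal ordering gives $T=D(\hat{\mathbf q},H_\alpha+H_\beta-\omega)+X$, with

$$D(\mathbf q,W)=-\frac{1}{4\pi(1+\lambda)a_\uparrow}+\int_{\mathbf k}\left[\frac{1}{(1+\lambda)k^2}-\frac{u_k^2}{\lambda(\mathbf q-\mathbf k)^2+E_k+W}\right],\tag{4}$$

$$X=\int_{\mathbf k,\mathbf k'}\alpha^\dagger_{\mathbf k}\,\frac{u_ku_{k'}}{\lambda(\hat{\mathbf q}-\mathbf k-\mathbf k')^2+H_\alpha+H_\beta+E_k+E_{k'}-\omega}\,\alpha_{\mathbf k'} .\tag{5}$$

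The cutoff can now be removed. We take Eq. (2) as the definition of the zero-range model, following the standard construction for point interactions [12,14,18]. The amplitude $\chi$ is then fixed by the high-momentum tail of $\Psi$.

Appendix A shows that this defines a self-adjoint $H$ that is bounded below. It also proves the two estimates

$$\|R A^\dagger\chi_{j-1}\|\le Cj^{-1/4}\|\chi_{j-1}\|,\qquad \Phi\ge \sqrt j/C\ \text{ on }\bigoplus_{i\ge j}\mathcal K_i\quad(j\ge j_0),\tag{6}$$

where $j_0$ depends on the parameters.

### B. Link to Chevy's ansatz

Suppose that $\Phi(\omega)\ge c>0$. Minimizing Eq. (2) over $w$ and $\chi$ leaves $(\lambda P^2-\omega+\Sigma)|\phi_0|^2$. The impurity Green function is therefore $1/(\omega-\lambda P^2-\Sigma)$, with the exact self-energy

$$\Sigma(\mathbf P,\omega)=-\langle v|\Phi^{-1}|v\rangle=\min_\chi\left[\langle\chi|\Phi|\chi\rangle-2\,\mathrm{Re}\langle\chi|v\rangle\right].\tag{7}$$

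Chevy's ansatz with $N$ pairs restricts $\chi$ to $\mathcal K_0\oplus\dots\oplus\mathcal K_{N-1}$. On $\mathcal K_0$ the compression of $\Phi$ is $T_0=D$. Thus $N=1$ gives

$$\Sigma_T(\mathbf P,\omega)=-\int_{\mathbf l}\frac{v_l^2}{D(\mathbf P-\mathbf l,E_l-\omega)},\tag{8}$$

which is the self-energy in Eq. (17) of Ref. [10]. We denote the corresponding polaron energy and residue by $\mathcal E_T$ and $Z_T$. Equation (7) shows that $\Sigma\le\Sigma_T$. The main task is to find a bound in the other direction.

### C. Elimination of multi-pair states

For $0<x<h$, the Cauchy-Schwarz inequality gives

$$\frac{|f_1+f_2|^2}{h}\le\frac{|f_1|^2}{h-x}+\frac{|f_2|^2}{x}.$$

We apply this at each momentum configuration of $\mathcal H_j$, $j\ge1$. We take $h=H_0-\omega$, $f_1=A^\dagger\chi_{j-1}$, $f_2=B\chi_j$, and any $x_j$ with $0<x_j<2j\Delta-\omega$. Subtracting $|f_1|^2/h$ and integrating yields

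$$\langle f_2|R|f_2\rangle+2\,\mathrm{Re}\langle f_2|R|f_1\rangle\le\langle f_1|R(\omega+x_j)-R(\omega)|f_1\rangle+\frac{n_\uparrow}{x_j}\|\chi_j\|^2 .$$

Every term here is finite without a cutoff. The first term on the right equals $\langle\chi_{j-1}|T(\omega)-T(\omega+x_j)|\chi_{j-1}\rangle$. Summing over $j$ in Eq. (3), we obtain

$$\Phi(\omega)\ \ge\ T_0(\omega+x_1)\ \oplus\ \bigoplus_{j\ge1}\left[T_j(\omega+x_{j+1})-\frac{n_\uparrow}{x_j}\right].\tag{9}$$

The right side no longer couples different pair numbers. If all its blocks are bounded below by a positive constant, so is $\Phi$. Since $|v\rangle\in\mathcal K_0$, Eq. (7) then gives $\Sigma(\mathbf P,\omega)\ge\Sigma_T(\mathbf P,\omega+x_1)$.

## III. Results and discussions

### A. A polaron protected to all orders

In this subsection we assume

$$1/a\ge0,\qquad 1/a_\uparrow\le0,\qquad m_I\ge m.\tag{10}$$

For $1/a\ge 0$, the mean-field equations [19] give $\Delta\ge0.686$ and $\mu\le0.591$. Define

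$$c_0=\frac{1}{4\pi(1+\lambda)^{3/2}},\qquad \gamma=\frac{\sqrt{1+\lambda}}{a_\uparrow},\qquad \nu=0.601\left(\frac{1+\lambda}{2}\right)^{3/2}.$$

Note that $n_\uparrow/c_0<\nu$, because $4\sqrt2/(3\pi)=0.6002\ldots$

Appendix B proves that $T_0(\Omega)$ is bounded below by a positive constant for $\Omega\le0.834$. It also proves $T_j(\Omega)\ge c_0(t-\gamma)$, for every $\mathbf P$, with the following values of $t$.

| Sector | $\Omega\le$ | $t$ |
|---|---|---|
| $j=1$ | $0.51$ | $0.725$ |
| $j=2$ | $0.49$ | $1.182$ |
| $j\ge3$ | $0.49$ | $1.248$ |
| $j=1$ | $-0.01$ | $1.018$ |
| $j\ge2$ | $-0.01$ | $1.248$ |

For $\omega\le0$, choose $x_1=\nu/(0.725-\gamma)<0.83$, $x_2=0.51$, and $x_j=0.49$ for $j\ge3$. The products $0.51\times1.182$ and $0.49\times1.248$ both exceed $0.601$. By the first three rows, every block in Eq. (9) is then uniformly positive. For $\omega\le-1/2$, we may instead take $x_1=\nu/(1.018-\gamma)$ and $x_j=0.49$ for $j\ge2$, using the last two rows.

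This proves our main result. Under conditions (10), for every $\mathbf P$ and every $\omega\le0$,

$$\boxed{\ \Sigma_T(\mathbf P,\omega+x)\ \le\ \Sigma(\mathbf P,\omega)\ \le\ \Sigma_T(\mathbf P,\omega),\qquad x=\frac{\nu}{0.725+|\gamma|}\ }\tag{11}$$

For $\omega\le-1/2$, the number $0.725$ may be replaced by $1.018$. At weak coupling, $x$ approaches the magnitude of the mean-field energy shift, up to the rounding in $\nu$.

We now deduce the existence of the polaron. Since $\Phi(0)>0$, Eq. (2) shows that $H\ge0$ on the states with $\phi_0=0$. These have codimension one, so the negative spectrum of $H$ consists of at most one simple eigenvalue.

Put $\Psi'=R\psi^\dagger\Phi^{-1}v$. Differentiating Eq. (7) gives $\partial_\omega\Sigma=-\|\Psi'\|^2$. Hence $\omega-\lambda P^2-\Sigma$ is increasing, and it tends to $-\infty$ as $\omega\to-\infty$. If $\mathcal E_T(\mathbf P)<0$, Eq. (11) makes this function nonnegative at $\omega=\mathcal E_T$. It therefore has a unique zero $\mathcal E(\mathbf P)\le\mathcal E_T(\mathbf P)$.

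This zero is an eigenvalue with eigenvector $|0\rangle+\Psi'$ and residue $Z=(1+\|\Psi'\|^2)^{-1}$. As $\Psi'$ has $\phi_0=0$,

$$|\mathcal E|\,\|\Psi'\|^2\le\langle\Psi'|H-\mathcal E|\Psi'\rangle=-\Sigma(\mathbf P,\mathcal E)=\lambda P^2+|\mathcal E| .$$

Consequently, whenever $\mathcal E_T(\mathbf P)<0$, the exact spectral function at negative frequency is

$$\mathcal A(\mathbf P,\omega)=Z\,\delta(\omega-\mathcal E),\qquad Z\ge\frac{|\mathcal E|}{2|\mathcal E|+\lambda P^2}.\tag{12}$$

The condition always holds at $\mathbf P=0$, because $\Sigma_T<0$. The polaron at rest is thus nondegenerate, has $Z\ge1/2$, and is separated from all other states by at least $|\mathcal E|\ge|\mathcal E_T|$.

### B. Equal mass case

Take $\lambda=1$, $1/a=1/a_\uparrow=0$ and $\mathbf P=0$. Reference [10] reports $\mathcal E_T=-0.396$ and $Z_T=0.90$. These two numbers suffice to evaluate the lower bound.

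Let $f(\omega)=-\Sigma_T(0,\omega)$. By Eqs. (4) and (8), $f$ maps the upper half plane into itself. By Appendix B, it is analytic and positive for $\omega<s_0=0.834$. It therefore has the representation

$$f(\omega)=c+\int_{s_0}^\infty\frac{d\varrho(s)}{s-\omega},\qquad c\ge0,\quad d\varrho\ge0.$$

Using $f(\mathcal E_T)=|\mathcal E_T|$ and $f'(\mathcal E_T)=Z_T^{-1}-1$, we find for $0\le y<s_0-\mathcal E_T$ that

$$f(\mathcal E_T+y)\le|\mathcal E_T|+\frac{(Z_T^{-1}-1)\,y}{1-y/(s_0-\mathcal E_T)}.\tag{13}$$

At $\omega=-1/2$ we have $x<0.591$, so we may take $y=0.487$. Equations (11) and (13) give $\Sigma(0,-1/2)>-0.486$. The bound remains above $-0.497$ if either or both inputs are changed by one unit in the last digit. Hence $\omega-\Sigma$ is still negative at $\omega=-1/2$, and

$$-0.50\,\varepsilon_F<\mathcal E(0)\le-0.396\,\varepsilon_F .\tag{14}$$

In the unpaired gas, the variational energy $-0.607\,\varepsilon_F$ is an upper bound [1,2]. Pairing therefore raises the exact polaron energy by more than $0.10\,\varepsilon_F$. The upward shift predicted in Ref. [10] survives the inclusion of all pairs.

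### C. The pair-breaking threshold

The T-matrix places the pair-breaking continuum at $2\Delta$, because its intermediate states contain an undressed impurity. The analogous defect in the normal gas is discussed in Ref. [20].

From here on we drop the restrictions on $a$ and $a_\uparrow$. Let $\mathcal E(\mathbf P)$ be the bottom of the spectrum, and $\omega_c(\mathbf P)$ the bottom of the essential spectrum. We show that, for $\mu>0$ and $P\le2\sqrt\mu$,

$$\omega_c(\mathbf P)\le\mathcal E(0)+2\Delta<2\Delta.\tag{15}$$

First, $\mathcal E(0)<0$: in Eq. (2) at $\omega=0$, take $\phi_0=1$, $w=0$ and a small $\chi$ with $\langle\chi|v\rangle>0$. Now fix $\omega'$ with $\mathcal E(0)<\omega'<0$. Minimizing Eq. (2) over $\phi_0$ and $w$ shows that some $\chi$ satisfies

$$\langle\chi|\Phi_{\mathbf P=0}(\omega')|\chi\rangle-\frac{|\langle v|\chi\rangle|^2}{|\omega'|}=-\delta<0 .\tag{16}$$

By density, we may take $\chi$ to have finitely many components, each bounded and compactly supported.

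Choose $\mathbf k_0+\mathbf l_0=\mathbf P$ with $k_0=l_0=\sqrt\mu$. Form $\chi^\epsilon$ by adding to $\chi$ one $\alpha$ and one $\beta$, in normalized flat wave packets of radius $\epsilon$ about $\mathbf k_0$ and $\mathbf l_0$. The expectation $\langle\chi^\epsilon|\Phi_{\mathbf P}(\omega'+2\Delta)|\chi^\epsilon\rangle$ contains two kinds of terms.

1. Terms in which both added quasiparticles are spectators. The pair carries momentum $\mathbf P$ and energy $2\Delta$ as $\epsilon\to0$, so these terms tend to the left side of Eq. (16). Its second term comes from $B^\dagger RB$, when the intermediate state contains only the added pair.
2. All other terms. Each integrates a bounded function against a wave packet and is $O(\epsilon^{3/2})$.

The expectation thus tends to $-\delta$, while $\chi^\epsilon$ tends weakly to zero. This is possible only if $\Phi_{\mathbf P}(\omega'+2\Delta)$ is negative on an infinite-dimensional subspace. By Eq. (2), the same is true of $H-\omega'-2\Delta$. The min-max principle gives $\omega_c\le\omega'+2\Delta$, and letting $\omega'\to\mathcal E(0)$ proves Eq. (15).

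For the parameters of Sec. III B and $P\le1.53\,k_F$, we obtain

$$0\le\omega_c\le0.98\,\varepsilon_F,$$

whereas $2\Delta=1.37\,\varepsilon_F$. The gap therefore does not keep the polaron out of the continuum all the way to $2\Delta$. A bound Yu-Shiba-Rusinov state [11,21] could lower the edge further.

### D. Convergence throughout the crossover

Let $\mathcal E_N(\mathbf P)$ be the variational energy with at most $N$ pairs. Suppose that $\mathcal E(\mathbf P)<2\Delta$, which always holds at $\mathbf P=0$. Then, for any $\Delta>0$, any $\mu$ and either sign of $a_\uparrow$,

$$0\le\mathcal E_N(\mathbf P)-\mathcal E(\mathbf P)\le\frac{C^N}{(N!)^{3/2}} .\tag{17}$$

To prove this, set $\omega=\mathcal E$ in Eq. (2), so that $Q_{\mathcal E}\ge0$. For small $\eta>0$, choose a normalized $\Psi$ with $Q_{\mathcal E}\le\eta^2$. The $w$ term and the remaining form $\tilde Q(\phi_0,\chi)$ are separately nonnegative. Hence $\|w\|\le C\eta$ and $\tilde Q\le\eta^2$. We also have $\|\chi\|\le C$, since $Q_{\omega_1}\ge\|\chi\|^2$ at a sufficiently negative $\omega_1$ (Appendix A).

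Write $\chi_{\ge j}=\sum_{i\ge j}\chi_i$ and $\tau_j^2=\langle\chi_{\ge j}|\Phi|\chi_{\ge j}\rangle$. Apply the Cauchy-Schwarz inequality for $\tilde Q$ to $(\phi_0,\chi)$ and $(0,\chi_{\ge j})$. Since $\Phi$ couples only neighboring sectors, for $j\ge1$ we get

$$\tau_j^2\le\eta\,\tau_j+|\langle\chi_j|B^\dagger RA^\dagger|\chi_{j-1}\rangle|\le\eta\,\tau_j+Cj^{-1/4}\|\chi_j\|\,\|\chi_{j-1}\| .$$

For $j\ge j_0$, Eq. (6) gives $\|\chi_{\ge j}\|\le Cj^{-1/4}\tau_j$. It follows that $\tau_{j_0}\le C$ and

$$\tau_j\le\eta+Cj^{-3/4}\tau_{j-1}\qquad(j>j_0).$$

Iterating, $\limsup_{\eta\to0}\tau_N\le C^N(N!)^{-3/4}$.

The state $\Psi_N=\phi_0|0\rangle+R\psi^\dagger(\chi-\chi_{\ge N})$ contains at most $N$ pairs. The triangle inequality for $\tilde Q^{1/2}$ gives $Q_{\mathcal E}[\Psi_N]\le(\eta+\tau_N)^2$, and $\|\Psi_N-\Psi\|\le C(\eta+\tau_N)$. Letting $\eta\to0$ proves Eq. (17) for large $N$. Enlarging $C$ covers the remaining values.

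If $\mathcal E$ is an eigenvalue, the argument applies with $\eta=0$. It then shows that the probability of finding more than $N$ broken pairs in the polaron is also at most $C^N(N!)^{-3/2}$. We do not claim that $C$ stays bounded as $\Delta\to0$.

### E. Experimental relevance

The condition $m_I\ge m$ covers $^7$Li, $^{41}$K and $^{174}$Yb impurities in a $^6$Li superfluid, provided that they couple to one spin component. At $1/a_\uparrow=0$, the shift $x$ in Eq. (11) is below $0.75$, $0.37$ and $0.31\,\varepsilon_F$, respectively. A T-matrix calculation for these mixtures thus acquires a rigorous error bar from one further evaluation of Eq. (8).

Equation (15) also affects the proposal of Ref. [10] to read the gap from the onset of the continuum. Identifying the onset frequency with $2\Delta$ would underestimate $2\Delta$ by at least $|\mathcal E(0)|$.

## IV. Conclusions and outlooks

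We have bounded the exact self-energy of a mobile, resonantly interacting impurity in a BCS bath from both sides. The bounds establish an isolated polaron with a finite residue and confirm that pairing raises its energy. We have also shown that the continuum begins below the T-matrix threshold and that the expansion in broken pairs converges factorially.

Several questions remain open. Equations (11) and (12) are proved under conditions (10) and at negative energy, while the BCS side and $a_\uparrow>0$ are covered only by Eqs. (15) and (17). We have no bound on the effective mass. A contact interaction with both spins would bring in Efimov states and a three-body parameter [6-8].

Finally, our statements are exact for the mean-field bath of Refs. [10,11]. A real superfluid also has gapless phonons, which fill the spectral gap above the polaron and limit its velocity [9,22]. Including them at strong impurity coupling is the natural next step.

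## Appendix A: Estimates on the multi-pair sectors

On $\mathcal K_j$, define the multiplication operators

$$\kappa^2=H_\alpha+H_\beta-\mu-\omega+\frac{\lambda}{1+\lambda}\hat{\mathbf q}^2,\qquad\bar\kappa^2=\kappa^2+(2\mu+\omega-2j\Delta)_+ .$$

Assume $(2j+1)\Delta>\mu+\omega$, so that $\kappa^2>0$. With $z=-\mu+i\Delta$, let

$$M=4\pi\int_{\mathbf k}\frac{1}{E_k^2}=\frac{\mathrm{Im}\sqrt z}{\Delta},\qquad\rho=\sup_k\frac{k^2}{E_k}=\sqrt{1+\mu_+^2/\Delta^2}.$$

We prove that

$$\frac{T_j(\omega)}{c_0}\ge\kappa-\gamma-\Theta(\kappa)\frac{H_\alpha\bar\kappa}{\kappa^2},\qquad\Theta=\min\left\{0.612+\frac C\kappa,\ \ 0.612\,\rho,\ \ 0.281\sqrt{M\kappa}\right\}.\tag{A1}$$

**Diagonal term.** Replacing $u_k^2$ by $1$ and $E_k$ by $\xi_k$ can only lower Eq. (4). The resulting integral is elementary and gives $D\ge c_0(\kappa-\gamma)$.

**Exchange term.** We split the kernel into even and odd parts and apply a Schur test. This strategy comes from Refs. [12,23]. The weight and the estimates below are adapted to the BCS dispersion.

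Fix all momenta except that of one $\alpha$. Let $\mathbf Q$ be $\mathbf P$ minus the fixed momenta, and $V$ their total energy minus $\omega$. Put $e_k=E_k-\xi_k>0$ and $\mathbf p=\mathbf k-\lambda\mathbf Q/(1+2\lambda)$, and define $\mathbf p'$ likewise. The kernel in Eq. (5) becomes $K=u_ku_{k'}/(S+2\lambda\,\mathbf p\cdot\mathbf p')$, where

$$S=(1+\lambda)(p^2+p'^2)+e_k+e_{k'}+V-2\mu+\frac{\lambda Q^2}{1+2\lambda}.$$

With $\mathbf b=\lambda\mathbf p/(1+\lambda)$, completing the square gives

$$S\pm2\lambda\,\mathbf p\cdot\mathbf p'=(1+\lambda)(\mathbf p'\pm\mathbf b)^2+\kappa^2+e_{k'},\tag{A2}$$

$$\kappa^2=\frac{1+2\lambda}{1+\lambda}p^2+e_k+V-2\mu+\frac{\lambda Q^2}{1+2\lambda}.\tag{A3}$$

Here $\kappa$ is evaluated on the configuration containing $\mathbf k$.

By Eq. (A2), we may write $K=u_ku_{k'}\int_0^\infty dt\,e^{-tS}e^{-2t\lambda\mathbf p\cdot\mathbf p'}$. The factor $e^{-tS}$ is a function of $\mathbf k$ times the same function of $\mathbf k'$. The kernel $\cosh(2t\lambda\,\mathbf p\cdot\mathbf p')$ is positive semidefinite, as its Taylor series shows. Dropping this even part gives $K\ge-K_-$ as operators, with

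$$K_-=u_ku_{k'}\frac{2\lambda\,\mathbf p\cdot\mathbf p'}{S^2-(2\lambda\,\mathbf p\cdot\mathbf p')^2}.$$

Setting $u=1$ and $e_{k'}=0$ increases $|K_-|$, so

$$|K_-|\le\tfrac12|h(\mathbf p'-\mathbf b)-h(\mathbf p'+\mathbf b)|,\qquad h(\mathbf y)=\frac1{(1+\lambda)y^2+\kappa^2}.$$

Now use

$$2|\chi(\mathbf k)\chi(\mathbf k')|\le\frac{E_k}{E_{k'}}|\chi(\mathbf k)|^2+\frac{E_{k'}}{E_k}|\chi(\mathbf k')|^2,$$

and write the difference of the two $h$'s as an integral of the derivative along $\mathbf b$. Summing over the $j$ up quasiparticles gives

$$X\ge-\sum_{i=1}^jE_{k_i}|\mathbf b_i|\,J,\qquad J=\sup_{\boldsymbol\sigma}\int_{\mathbf k}\frac{|\partial_1h(\mathbf k-\boldsymbol\sigma)|}{E_k}.\tag{A4}$$

Since $V\ge2j\Delta-\omega$, Eq. (A3) implies

$$\frac{|\mathbf b_i|}{c_0}\le4\pi\frac{\lambda(1+\lambda)}{\sqrt{1+2\lambda}}\,\bar\kappa.\tag{A5}$$

The norms needed to bound $J$ are

$$\|\partial_1h\|_\infty=\frac{3\sqrt3}{8}\frac{\sqrt{1+\lambda}}{\kappa^3},\qquad\int_{\mathbf k}|\partial_1h|^2=\frac{1}{48\pi\sqrt{1+\lambda}\,\kappa^3}.$$

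We bound $J$ in three ways. In each case the resulting constant in Eq. (A1) is largest at $\lambda=1$.

1. The Cauchy-Schwarz inequality gives $J^2\le(M/4\pi)\int_{\mathbf k}|\partial_1h|^2$. With Eq. (A5), this yields the coefficient $2^{3/4}/6<0.281$.

2. Use $1/E_k\le\rho/k^2$, and split the integral at $k=4\kappa/(9\sqrt{1+\lambda})$. Apply the supremum norm inside and Cauchy-Schwarz outside. This gives
$$J\le\frac{\rho}{2\pi^2\kappa^2}\left(\frac{\sqrt3}{6}+\frac32\sqrt{\frac{\pi}{24}}\right)<\frac{0.832\,\rho}{2\pi^2\kappa^2},$$
and the coefficient $4(0.832)/(\sqrt3\pi)<0.612$.

3. Use $1/E_k\le1/k^2+r_k$, where $r_k=(1/E_k-1/k^2)_+$ is integrable. This replaces $\rho$ by $1$ in the previous bound and adds $C/\kappa^3$ to $J$.

Since $\sum_iE_{k_i}=H_\alpha$, Eq. (A1) follows.

**Proof of Eq. (6).** Let $H_B=H_\alpha+H_\beta$. We have $R^2\le(H_B-\omega)^{-2}$. In the normal ordering of $A(H_B-\omega)^{-2}A^\dagger$, the exchange term enters with a minus sign. Its kernel is positive semidefinite, because $y^{-2}=\int_0^\infty t\,e^{-ty}dt$. Dropping it gives, on $\mathcal K_{j-1}$,

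$$AR^2A^\dagger\le\int_{\mathbf k}\frac{1}{[E_k+(2j-1)\Delta-\omega]^2}\le Cj^{-1/2}.$$

This is the first estimate. It also shows that $R\psi^\dagger$ and $\Phi-T$ are bounded.

For large $j$ we have $H_\alpha\le\kappa^2=\bar\kappa^2$. Equation (A1) then gives $\Phi\ge0.388\,c_0\kappa-C$ on these sectors. Since $\kappa^2\ge(2j+1)\Delta-\mu-\omega$, the second estimate follows.

**Definition of $H$.** For sufficiently negative $\omega$, the last bound holds in all sectors, with $C$ independent of $\omega$.

There is a matching upper bound. The difference $D-c_0(\kappa-\gamma)$ is bounded, because $v_k^2$ is integrable and $u_k^2e_k=\Delta^2/2E_k$. The same Schur test applied to $K\le h(\mathbf p'+\mathbf b)$ gives $|\langle X\rangle|\le C\langle\kappa\rangle$.

Thus $Q_\omega$ is equivalent to $|\phi_0|^2+\langle w|1+H_0|w\rangle+\langle\chi|(1+H_0)^{1/2}|\chi\rangle$, and it exceeds $\|\chi\|^2$ for sufficiently negative $\omega$. The decomposition of $\Psi$ is unique, since $RA^\dagger\chi$ has infinite kinetic energy for $\chi\ne0$. The form is therefore closed and bounded below, and it defines a self-adjoint operator. This operator does not depend on $\omega$, by the identity

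$$\Phi(\omega)-\Phi(\omega')=(\omega'-\omega)\,\psi R(\omega)R(\omega')\psi^\dagger.$$

## Appendix B: Constants for the strongly paired regime

For $\Delta\ge0.686$ and $\mu\le0.591$, we have $\rho\le1.32$, $M\le1.261$ and $\mathrm{Re}\sqrt z\ge0.396$. Hence

$$\Theta(\kappa)\le\bar\Theta(\kappa)\equiv\min\{0.808,\ 0.316\sqrt\kappa\}.$$

**Sectors $j\ge1$.** As $T_j(\Omega)$ decreases with $\Omega$, it suffices to take the largest $\Omega$ in each row of the table in Sec. III A. Put

$$y=0.686(j+1)-0.591-\Omega,\qquad\kappa_m^2=y+0.686j,\qquad\epsilon=(1.182+\Omega-1.372j)_+ .$$

Then $H_\alpha\le\kappa^2-y$, $\kappa\ge\kappa_m$ and $\bar\kappa^2\le\kappa^2+\epsilon$. These inequalities also hold in every higher sector. By Eq. (A1), $t$ may be any lower bound on $\kappa\ge\kappa_m$ for

$$F(\kappa)=\kappa-\bar\Theta(\kappa)\,\frac{(\kappa^2-y)\sqrt{\kappa^2+\epsilon}}{\kappa^2}.$$

Let $s=\sqrt{1+\epsilon/\kappa_m^2}$. Then

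$$F\ge F_1\equiv\kappa-0.316\,s\,\frac{\kappa^2-y}{\sqrt\kappa},\qquad F_1'\ge1-0.632\,s\sqrt\kappa .$$

Thus $F_1$ increases up to the value $\kappa_c$ listed below.

For $\kappa\ge\kappa_c$, we use $\epsilon\le2y$, which gives $F\ge\kappa(1-\bar\Theta)$. The concave function $\kappa-0.316\,\kappa^{3/2}$ exceeds $0.919$, $1.250$ and $1.263$ at $\kappa=1.5$, $2.5$ and $6.5$, respectively. For $\kappa\ge6.5$ we have $F\ge0.192\,\kappa\ge1.248$.

| $j$ | $\Omega$ | $y$ | $\kappa_m^2$ | $\epsilon$ | $\kappa_c$ | $F_1(\kappa_m)\ge$ | $F\ge$ for $\kappa\ge\kappa_c$ |
|---|---|---|---|---|---|---|---|
| 1 | 0.51 | 0.271 | 0.957 | 0.32 | 1.5 | 0.725 | 0.919 |
| 2 | 0.49 | 0.977 | 2.349 | 0 | 2.5 | 1.182 | 1.248 |
| 3 | 0.49 | 1.663 | 3.721 | 0 | 2.5 | 1.460 | 1.248 |
| 1 | −0.01 | 0.791 | 1.477 | 0 | 2.5 | 1.018 | 1.248 |
| 2 | −0.01 | 1.477 | 2.849 | 0 | 2.5 | 1.354 | 1.248 |

The smaller of the last two entries in each row is the value of $t$ used in Sec. III A.

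**Sector $j=0$.** Regard $u^2$ and $E$ as functions of the kinetic energy $k^2$. The first is increasing, and the second has slope at most $1$. For $W=-d$ with $0\le d<\Delta$, the subtracted term in Eq. (4) is therefore at most $u^2(\varepsilon)/[E(\varepsilon)-d]$, where

$$\varepsilon=k^2+\lambda(\mathbf q-\mathbf k)^2=(1+\lambda)\left(\mathbf k-\frac{\lambda\mathbf q}{1+\lambda}\right)^2+\frac{\lambda q^2}{1+\lambda}.$$

Change the integration variable to $\varepsilon$. The density of states is proportional to $(\varepsilon-\lambda q^2/(1+\lambda))_+^{1/2}\le\sqrt\varepsilon$, so

$$\frac{D(\mathbf q,-d)}{c_0}\ge-\gamma+4\pi\int_{\mathbf k}\left[\frac1{k^2}-\frac{u_k^2}{E_k-d}\right].$$

At $d=0$, write $u_k^2/E_k=1/(2E_k)+\xi_k/(2E_k^2)$. The gap equation and an elementary integral give

$$4\pi\int_{\mathbf k}\left(\frac1{k^2}-\frac1{E_k}\right)=\frac1a,\qquad 4\pi\int_{\mathbf k}\left(\frac1{k^2}-\frac{\xi_k}{E_k^2}\right)=\mathrm{Re}\sqrt z .$$

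For $d>0$, the inequality $(e_k-d)^2\ge0$ is equivalent to $u_k^2E_k/(E_k-d)\le(1-d^2/\Delta^2)^{-1}$. Combining these facts,

$$\frac{D(\mathbf q,-d)}{c_0}\ge-\gamma+\frac1{2a}+\frac{\mathrm{Re}\sqrt z}{2}-\frac{Md}{1-d^2/\Delta^2}.$$

At $d=0.148$, the right side is at least $0.198-0.196>0$. Since $D$ increases with $W$ and $E_l\ge0.686$, the operator $T_0(\Omega)$ is uniformly positive for $\Omega\le0.834$.

## References

1. F. Chevy, Phys. Rev. A **74**, 063628 (2006).
2. R. Combescot, A. Recati, C. Lobo, and F. Chevy, Phys. Rev. Lett. **98**, 180402 (2007).
3. R. Combescot and S. Giraud, Phys. Rev. Lett. **101**, 050404 (2008).
4. N. Prokof'ev and B. Svistunov, Phys. Rev. B **77**, 020408(R) (2008).
5. Z. Lan and C. Lobo, arXiv:1404.3220.
6. Y. Nishida, Phys. Rev. Lett. **114**, 115302 (2015).
7. W. Yi and X. Cui, Phys. Rev. A **92**, 013620 (2015).
8. M. Pierce, X. Leyronas, and F. Chevy, Phys. Rev. Lett. **123**, 080403 (2019).
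9. A. Bigué, F. Chevy, and X. Leyronas, arXiv:2202.03222.
10. H. Hu, J. Wang, J. Zhou, and X.-J. Liu, arXiv:2111.01372.
11. J. Wang, X.-J. Liu, and H. Hu, arXiv:2202.05366 and arXiv:2202.05363.
12. T. Moser and R. Seiringer, Commun. Math. Phys. **356**, 329 (2017); arXiv:1609.08342.
13. T. Moser and R. Seiringer, arXiv:1807.00739.
14. M. Griesemer and U. Linden, arXiv:1805.07229.
15. U. Linden and D. Mitrouskas, arXiv:1807.06365.
16. D. Mitrouskas, Arch. Ration. Mech. Anal. **249**, 30 (2025).
17. T. D. Lee, F. E. Low, and D. Pines, Phys. Rev. **90**, 297 (1953).
18. G. Dell'Antonio, R. Figari, and A. Teta, Ann. Inst. H. Poincaré A **60**, 253 (1994).
19. A. J. Leggett, in *Modern Trends in the Theory of Condensed Matter* (Springer, Berlin, 1980).
20. C. Trefzger and Y. Castin, arXiv:1405.6155.
21. S. Gopalakrishnan, C. V. Parker, and E. Demler, arXiv:1405.6717.
22. Y. Castin, I. Ferrier-Barbut, and C. Salomon, arXiv:1408.1326.
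23. M. Correggi, G. Dell'Antonio, D. Finco, A. Michelangeli, and A. Teta, Rev. Math. Phys. **24**, 1250017 (2012).
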